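\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hgt}{\operatorname{ht}}
\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}

\newenvironment{Proof}[1][Proof]{\par\noindent{\sc #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
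\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Explicit $n$-descent with small coefficients]%
{Explicit $n$-descent on elliptic curves\\ with small coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve of height $H$ over a number field $K$, and
let $n \ge 4$. We show that every element of the $n$-Selmer group of $E$
is represented by a genus one normal curve defined by quadrics with
integer coefficients of size at most $c(\log n)^{12} H^{c/n}$, where $c$
depends only on $K$. The exponent $c/n$ is best possible apart from the
value of $c$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$. An $n$-descent
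computes the middle term of the exact sequence
$$ 0 \to E(K)/nE(K) \to \Sel^{(n)}(E/K) \to \Sha(E/K)[n] \to 0, $$
and is most useful when the elements of this group are written down as
curves. Cremona, Fisher, O'Neil, Simon and Stoll \cite{I} represent a class
$\xi \in H^1(K,E[n])$ by an element $\rho \in (R \otimes R)^\times$, where
$R$ is the \'etale algebra of $E[n]$. When $\xi$ has trivial obstruction, as
Selmer elements do, they convert $\rho$ to equations for a genus one normal
curve $C \subset \PP^{n-1}$, with a covering map $\pi : C \to E$. The
conversion uses a ``Black Box'' that trivialises a matrix algebra; see
\cite{III}, \cite{IRS} for ways of providing one.

Their result does not control the size of the equations, since the Black
Box fixes the co-ordinates only up to $\PGL_n(K)$. In this paper we show
that the conversion can be made to give equations with very small
coefficients, uniformly in both $E$ and $n$, and that one cannot do much
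better.

Let $n \ge 4$, so that the homogeneous ideal of $C$ is generated by a space
$I$ of quadrics of dimension $n(n-3)/2$. The \emph{size} of an algebraic
number is the largest absolute value of its conjugates. We write $h$ for
the absolute logarithmic height, and $\hh$ for the canonical height
attached to the divisor $(0)$. Let $N$ be the product of the norms of the
primes $\pp \nmid n$ at which $E$ has bad reduction or $\xi$ is ramified,
and put
$$ H_j = \exp h(j(E)), \qquad H = N H_j. $$

\begin{Theorem}
\label{upper}
There is a constant $c$, depending only on $K$, with the following
property. Let $E/K$ be an elliptic curve, let $n \ge 4$, and let
$\xi \in H^1(K,E[n])$ have trivial obstruction. Then in suitable
co-ordinates over $K$, the ideal of $C \subset \PP^{n-1}$ is generated by
quadrics with coefficients in $\OO_K$ of size at most
$$ c \, (\log n)^{12} \, H^{c/n}. $$
In the same co-ordinates
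$h(P) \le \frac{1}{n} \hh(\pi P) + c(n + \log H)$ for all $P \in C(\Kbar)$.
\end{Theorem}

\begin{Theorem}
\label{lower}
There is an absolute constant $c_0>0$ such that if, in any co-ordinates,
the ideal of $C$ is generated by quadrics with coefficients in $\OO_K$ of
size at most $B$, then $B \ge n^{-1} H_j^{c_0/n}$.
\end{Theorem}

If $\xi \in \Sel^{(n)}(E/K)$ then only bad primes contribute to $N$, so $H$
is bounded by a fixed power of the naive height of $E$. For example, let
$E/\Q$ be $y^2=x^3+ax+b$ with $a,b \in \Z$ and $|a|,|b| \le e^n$. Then every
element of $\Sel^{(n)}(E/\Q)$ is defined by quadrics whose coefficients are
integers of absolute value $O((\log n)^{12})$. If $E$ is semistable then
$H \le H_j^{[K:\Q]+1}$ for Selmer elements. So for each such element the two
theorems agree, up to the constant in the exponent and a factor polynomial
in $n$. We have not been able to remove the factor $(\log n)^{12}$; see
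Remark~\ref{last}.

Small equations have until now been sought by minimisation and reduction.
This was carried out by Cremona, Fisher and Stoll \cite{CFS} for $n \le 4$,
and by Fisher \cite{F5} for $n=5$. Radi\v{c}evi\'c \cite{Rad} proved that
minimal models exist over $\Q$ for all odd $n$. The closest earlier result
to Theorem~\ref{upper} is due to Fisher \cite{Fb}, who bounded the
coefficients by a power of the height of $E$ when $K=\Q$ and $n \le 4$.
Heights of points were compared for $n \le 4$ by Fisher and Sills
\cite{FS}. We know of no published bound on the coefficients for general
$n$. Our method does not use minimal models. It has three parts.

\medskip

\paragraph{\bf Standard co-ordinates}
Over $\Kbar$ we use co-ordinates adapted to the theta group. We show in
\S\ref{std} that the flex points, and hence the quadrics, then have
logarithmic height $O(\log nH)$.

\medskip

\paragraph{\bf The flex lattice}
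In \S\ref{flex} we descend to $K$, using the lattice of linear forms that
are integral at the flex points. This gives equations of size
$(2^nH)^{O(1)}$. The idea that the theta group forces such a lattice to be
well rounded is due to Bost \cite{Bost}.

\medskip

\paragraph{\bf Reducing systems of quadrics}
Since $I$ has codimension only $2n$, Siegel's lemma suggests that
\emph{most} of its generators have size $H^{O(1/n)}$. The difficulty is to
make \emph{all} of them this small. In \S\ref{red} we construct a change of
co-ordinates that uses the small quadrics to shrink the large ones, and
iterate it.

\medskip

We prove Theorem~\ref{lower} in \S\ref{low}, and Theorem~\ref{upper} in
\S\ref{rec}. Throughout $d=[K:\Q]$, and $c$ is a positive constant depending
only on $K$, not always the same.

\section{Standard co-ordinates}
\label{std}

Let $V$ be the $K$-vector space of linear forms on $\PP^{n-1}$. The flex
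points of $C$ are the $n^2$ points $P$ for which $n.P$ is a hyperplane
section. They form the $E[n]$-torsor $\pi^{-1}(0)$. Since $n^2>2n$, a quadric
vanishing at all of them vanishes on $C$.

Let $T_1,T_2$ be a basis for $E[n]$. By \cite[Lemma 3.13]{I} there is a basis
$\theta_i$ ($i \in \Z/n\Z$) for $V \otimes \Kbar$ such that $T_1,T_2$ act on
$C$ by linear maps $M_1,M_2$ with
$$ \theta_i \circ M_1 = \zeta^i \theta_i, \qquad
   \theta_i \circ M_2 = \theta_{i-1}, $$
where $\zeta$ is a primitive $n$th root of unity. We call the $\theta_i$
\emph{standard co-ordinates}.

Let $E' = E/\langle T_1 \rangle$, and let $U \in E'$ be the image of $T_2$.
It has order $n$. By \cite[Theorem 1.1]{Paz},
\begin{equation}
\label{isog}
 | h(j(E)) - h(j(E')) | \le 12 \log n + 10.
\end{equation}
Each hyperplane $\theta_i=0$ meets $C$ in one orbit of
$\langle T_1 \rangle$. We may therefore identify $C/\langle T_1 \rangle$ with
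$E'$ in such a way that $\theta_i$ has divisor $\varphi^*(iU)$, where
$\varphi : C \to E'$ is the quotient map.

\begin{Lemma}
\label{thetaht}
For all $P \in C(\Kbar)$ we have
$$ h(\theta_0(P) : \ldots : \theta_{n-1}(P)) \le
   \tfrac{1}{n} \hh(\pi P) + c \log (nH_j). $$
\end{Lemma}
\begin{Proof}
We work over a number field large enough to define everything in sight,
with the usual weights $n_v$ on its places. Let $\lambda_v$ be the local
heights on $E'$, normalised as in \cite[Chapter VI]{Sil}, so that
$\hh = \sum n_v \lambda_v$ away from $0$. The explicit formulae
\cite[VI.3.4, VI.4.1, VI.4.2]{Sil} give
\begin{equation}
\label{lam}
 \lambda_v \ge - \tfrac{1}{24} \log \max(1,|j(E')|_v) - c_v,
\end{equation}
where $c_v=0$ for $v$ finite, and $c_v$ is an absolute constant for $v$
infinite. If a function $f$ on $E'$ has divisor $\sum m_i (P_i)$ then
$\log|f(P')|_v + \sum m_i \lambda_v(P'-P_i)$ is independent of $P'$; see
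\cite[Chapter 11, Theorem 1.1]{Lang}.

We apply this to $f = (\theta_1/\theta_0)^n$, which is a function on $E'$
with divisor $n(U)-n(0)$. Put $P'=\varphi(P)$. Since
$(\theta_{i+1}/\theta_i)^n(P) = f(P'-iU)$ we obtain
$$ \log |(\theta_{i+1}/\theta_i)(P)|_v
   = \lambda_v(P'-iU) - \lambda_v(P'-(i+1)U) + \gamma_v $$
with $\gamma_v$ independent of $i$ and $P$. Summing over $i$ shows that
$\gamma_v=0$. So if $\theta_i(P) \neq 0$ then for all $k$,
$$ \log |(\theta_k/\theta_i)(P)|_v = \lambda_v(P'-iU) - \lambda_v(P'-kU). $$
By~(\ref{lam}) the height in question is at most
$\hh(P'-iU) + \frac{1}{24} h(j(E')) + O(1)$.

Write $P = P_0+T$ with $P_0$ a flex point and $T \in E$, so that
$\pi P = nT$. Pushing forward $n.P_0 \sim \varphi^*(0)$ shows that
$\varphi(P_0)$ is torsion. Hence
$\hh(P'-iU) = n \hh(T) = \frac{1}{n} \hh(\pi P)$. We are done
by~(\ref{isog}).
\end{Proof}

We give the monomial $\theta_i \theta_{k-i}$ \emph{weight} $k \in \Z/n\Z$.
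Since $I \otimes \Kbar$ is stable under $M_1$, it is the direct sum of its
parts $I_k$ of weight $k$.

\begin{Lemma}
\label{threeterm}
(i) The monomials of weight $k$ span a space of dimension $2$ modulo
$I_k$. \\
(ii) Let $\Psi \subset \Kbar^n$ be a set of vectors whose image in
$\PP^{n-1}$ is the set of flex points. Then $I_k$ is spanned by quadrics in
the $\theta_i$ whose non-zero coefficients are, up to sign, $2 \times 2$
minors of the matrix $(\theta_i(p) \theta_{k-i}(p))_{p \in \Psi, \, i}$.
\end{Lemma}
\begin{Proof}
The ratios $\theta_i \theta_{k-i}/(\theta_0 \theta_k)$ are functions on $E'$
in the Riemann-Roch space of $(0)+(kU)$. So each dimension in (i) is at most
$2$, and they add up to $2n$. The matrix in (ii), with one column for each
monomial, therefore has rank $2$ and kernel $I_k$. We apply Cramer's rule.
\end{Proof}

\section{The flex lattice}
\label{flex}

\subsection{Lifting the flex points}

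Let $\GG$ be the group of matrices of determinant $1$ in the theta group of
$C \subset \PP^{n-1}$. It is a Galois stable extension of $E[n]$ by $\mu_n$.
Since $\det M_i = \pm 1$, its elements are the $M_1^aM_2^b$ multiplied by
suitable $2n$th roots of unity.

\begin{Lemma}
\label{lift}
There is a Galois stable $\GG$-orbit $\Psi \subset \Kbar^n$ lying over the
flex points, such that $F = K(\mu_{2n},\Psi)$ has degree at most $n^{10}$
over $K$, and the different of $F/K$ divides a positive integer
$D \le (nN)^c$.
\end{Lemma}
\begin{Proof}
Let $p \in \Kbar^n$ lift a flex point. For $\sigma \in G_K$ we have
$\sigma(\GG p) = t_\sigma \GG p$, where $t_\sigma \in \Kbar^\times$ is unique
modulo $\mu_n$, and $\sigma \mapsto t_\sigma^n$ is a cocycle. By Hilbert's
theorem 90 we may scale $p$ so that $\Psi = \GG p$ is Galois stable. We are
still free to multiply $p$ by $u^{1/n}$ for any $u \in K^\times$.

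Let $\Sigma$ consist of the primes dividing $2n$, those occurring in the
definition of $N$, and a fixed set generating the class group of $K$. Let
$\pp \notin \Sigma$ and let $K^{\rm nr}$ be the maximal unramified extension
of $K_\pp$. Over $K^{\rm nr}$ the class $\xi$ is trivial, so
$[C \to \PP^{n-1}]$ is isomorphic to $[E \to \PP^{n-1}]$. The points of
$E[n]$ are defined over $K^{\rm nr}$ and act on the smooth model of $E$, so
they act on $\PP^{n-1}$ by matrices with unit determinant. Units of
$K^{\rm nr}$ are $n$th powers. Hence the elements of $\GG$, and the flex
points, are all defined over $K^{\rm nr}$.

Write $p = t p'$ with $p'$ defined over $K^{\rm nr}$. Inertia multiplies $p$
by elements of $\mu_n$, so $t^n \in K^{\rm nr}$. Let $a_\pp \in \Z/n\Z$ be the
valuation of $t^n$. Then $F/K$ is unramified at $\pp$ if and only if
$a_\pp=0$. In particular almost all $a_\pp$ are zero. By our choice of
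$\Sigma$ there exists $u \in K^\times$ with valuation $-a_\pp$ modulo $n$ at
every $\pp \notin \Sigma$. After multiplying $p$ by $u^{1/n}$ the Galois
extension $F/K$ is unramified outside $\Sigma$.

Since $\GG$ permutes the spanning set $\Psi$ we have $\GG \subset \GL_n(F)$.
An automorphism of $F/K$ is determined by its effect on $\mu_{2n}$, on $p$,
and on lifts of $T_1$ and $T_2$ to $\GG$. So $[F:K] \le n \cdot (n^3)^3$. At
a prime $w$ with ramification index $e$, the different has valuation at most
$e-1+w(e)$; see \cite[Chapter III, \S6]{Serre}. We may therefore take $D$ to
be $[F:K]$ times the product of the norms of the primes in $\Sigma$.
\end{Proof}

\begin{Definition}
A number is \emph{small} if its size (or absolute value) is at most
$(nH)^c$, and \emph{moderate} if this is at most $(2^nH)^c$.
\end{Definition}

By Lemma~\ref{lift}, the degree $f = [F:\Q]$ and the root discriminant
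$\delta = |\Delta_F|^{1/f}$ are small.

\begin{Lemma}
\label{small}
(i) The field $F$ is spanned over $\Q$ by a set $\Omega$ of small algebraic
integers. \\
(ii) After scaling the $\theta_i$ by a common factor, they are defined over
$F$, and $\theta_i(p)$ is a small algebraic integer for all $i$ and all
$p \in \Psi$.
\end{Lemma}
\begin{Proof}
(i) (The idea is taken from \cite{BSTTTZ}.) By Minkowski's second theorem
$\OO_F$ contains $f$ linearly independent elements whose sizes have product
at most $\delta^{f/2}$. Each has size at least $1$, so more than half have
size at most $\delta$. Let $W$ be their span. If $\alpha \in F$ is orthogonal
to $W \cdot W$ for the trace form then $\alpha W \subset W^\perp$, and so
$\alpha=0$. Thus $F$ is spanned by integers of size at most $\delta^2$.

(ii) The maps $M_1$ and $M_2$ are defined over $F$, so we may take the
$\theta_i$ defined over $F$. Fix $p \in \Psi$. Let $\eta$ be the height of
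$(\theta_0(p): \ldots :\theta_{n-1}(p))$ and $\mathfrak a$ the ideal generated
by its co-ordinates. Minkowski's first theorem gives a non-zero
$\alpha \in \mathfrak a^{-1}$ such that each $\alpha \theta_i(p)$ has size at
most $\delta^{1/2} e^{\eta}$. This is small by Lemma~\ref{thetaht}. Replacing
$p$ by another element of $\Psi$ only permutes the $\theta_i(p)$ and
multiplies them by roots of unity.
\end{Proof}

\subsection{Co-ordinates over $K$}

A \emph{normed module} is a finitely generated projective $\OO_K$-module $L$
with a hermitian norm $\|\cdot\|_\tau$ on $L \otimes_\tau \C$ for each
$\tau : K \to \C$, compatible with complex conjugation. Submodules,
torsion-free quotients and duals carry induced norms. The next lemma is
Hermite's reduction theory, with attention paid to the dependence on the
rank.

\begin{Lemma}
\label{hermite}
Let $L$ be a normed module of rank $n$. Suppose that $L$ and $L^*$ each
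contain $n$ vectors, independent over $K$, with all norms at most $X$. Then
there exist $x_1, \ldots, x_n \in L$, generating a submodule of index at most
$c^n$, such that the $x_i$ and the dual basis $x_i^*$ have all norms at most
$c^nX$.
\end{Lemma}
\begin{Proof}
If $L'$ has rank $1$ we put
$\hgt(L')^d = \prod_\tau \|y\|_\tau / [L' : \OO_K y]$ for any non-zero
$y \in L'$. By Minkowski's theorem we can choose $y$ with
$\|y\|_\tau \le c \hgt(L')$ for all $\tau$. It follows that
$[L' : \OO_K y] \le c$ and $\|y\|_\tau \ge \hgt(L')/c$.

We define $0 = L_0 \subset \ldots \subset L_n = L$ by taking $L_i/L_{i-1}$ to
be a rank $1$ submodule of $L/L_{i-1}$ of least height, say $a_i$.
Minkowski's theorem for $L_{i+1}/L_{i-1}$ gives
$a_i \le c (a_ia_{i+1})^{1/2}$, and so $a_i \le c \, a_{i+1}$. One of the
given vectors in $L$ is non-zero in $L/L_{n-1}$, so $a_n \le X$. Dually
$a_1 \ge 1/X$. Hence $a_i^{\pm 1} \le c^n X$ for all $i$.

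Let $x_i \in L_i$ lift a vector $y \in L_i/L_{i-1}$ chosen as above. The
Gram-Schmidt process gives
$x_i = \widetilde{x}_i + \sum_{k<i} \mu_{ik} \widetilde{x}_k$ with
$\mu_{ik} \in K \otimes \R$ and $\|\widetilde{x}_i\|_\tau^{\pm 1} \le c^nX$.
Subtracting $\OO_K$-multiples of earlier vectors, we may assume that all
components of $\mu_{ik}$ are at most $c$. The inverse of the unipotent matrix
$(\mu_{ik})$ then has entries at most $(1+c)^n$, and the lemma follows.
\end{Proof}

\begin{Definition}
The \emph{flex lattice} is $L = \{ s \in V \mid s(\Psi) \subset \OO_F \}$,
with norms $\|s\|_\tau^2 = \sum_{p \in \Psi} |s(\sigma p)|^2$, where
$\sigma : F \to \C$ is any extension of $\tau$.
\end{Definition}

\begin{Proposition}
\label{overK}
There is a basis $x_1, \ldots, x_n$ for $V$ such that \\
(i) $x_i(p)$ is a moderate algebraic integer for all $p \in \Psi$, \\
(ii) $I$ is spanned over $\Q$ by quadrics in the $x_i$ whose coefficients are
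moderate elements of $\OO_K$, \\
(iii) the matrix expressing the $x_i$ in terms of the $\theta_k$ is
proportional to a matrix of moderate algebraic integers.
\end{Proposition}
\begin{Proof}
We write $\Tr$ for $\Tr_{F/K}$. Since $\Psi$ is Galois stable, the conjugates
of the $\theta_k$ also take small integer values on $\Psi$. So
$\Tr(\omega \theta_k) \in L$ for all $\omega \in \OO_F$. For
$\omega \in \Omega$ these forms have small norms and span $V$. Likewise the
vectors $\Tr(\omega p)$, for $\omega \in \Omega$ and $p \in \Psi$, belong to
$L^*$, have small norms, and span $V^*$. Let $x_1, \ldots, x_n$ be given by
Lemma~\ref{hermite}, and let $D' \le c^n$ be the index in that lemma. Then
(i) is clear.

Write $\theta_k = \sum_i \gamma_{ki} x_i$. Each
$\gamma_{ki} = x_i^*(\theta_k)$ is moderate. We also have
$D' \Tr(\omega \gamma_{ki}) \in \OO_K$ for all $\omega \in \OO_F$. So
$D' \gamma_{ki}$ lies in the inverse different, and
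$DD'\gamma_{ki} \in \OO_F$. We rewrite the quadrics of
Lemma~\ref{threeterm}(ii) in terms of the $x_i$ and multiply by $(DD')^2$.
This gives quadrics $Q$ spanning $I \otimes F$, with moderate coefficients in
$\OO_F$. The $\Tr(\omega Q)$ for $\omega \in \Omega$ satisfy (ii).

Write $x_i = \sum_k \beta_{ik} \theta_k$. Then
\begin{equation}
\label{proj}
 n \beta_{ik} \theta_k = \sum_{a \in \Z/n\Z} \zeta^{-ak} \, x_i \circ M_1^a .
\end{equation}
So $n \beta_{ik} \theta_k(p)$ is a moderate algebraic integer for all
$p \in \Psi$. Let $\alpha$ be a non-zero value of $\theta_0$ on $\Psi$. Up to
roots of unity it is also a value of each $\theta_k$. Hence the
$n \alpha \beta_{ik}$ satisfy (iii).
\end{Proof}

\section{Reducing systems of quadrics}
\label{red}

This section does not involve the curve. By fixing a $\Z$-basis for $\OO_K$
we view a quadric over $\OO_K$ as a $d$-tuple of quadrics over $\Z$, and so
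as a vector in $\Z^m$ where $m = dn(n+1)/2$. We write $|\cdot|$ for the sup
norm and $|\cdot|_2$ for the Euclidean norm. A matrix $g \in \GL_n(\Q)$ acts
by the substitution $Q \mapsto Q \circ g$ on each of the $d$ components.

\begin{Definition}
For a subspace $I \subset \Q^m$, let $\Lambda(I)$ be the least
$\Lambda \ge 1$ such that $I$ is spanned by vectors $Q \in \Z^m$ with
$|Q| \le \Lambda$.
\end{Definition}

\begin{Proposition}
\label{shrink}
Let $I \subset \Q^m$ have codimension at most $2dn$, and suppose that
$\Lambda(I) \le X$ and $\Lambda(I^\perp) \le X$. Then there exists
$g \in \GL_n(\Q)$ with
$$ \Lambda(I \circ g) \le c \, (\log n)^{12} X^{c/n}. $$
Moreover $g^{-1}$ is proportional to an integer matrix with entries at most
$(nX)^c$ in absolute value.
\end{Proposition}

\subsection{A sublattice with small covering radius}

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz
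\cite[Theorem 1.2]{RS}. It gives an absolute constant $c_1$ such that if
$\mathcal L$ is a Euclidean lattice of rank at most $m$, all of whose
sublattices have determinant at least $1$, then
\begin{equation}
\label{revmink}
 \sum_{w \in \mathcal L} \exp\big(-\pi (c_1 \log m)^2 |w|_2^2\big) \le 3/2 .
\end{equation}

\begin{Lemma}
\label{cover}
Let $\Gamma \subset \Z^m$ be a lattice with $\det \Gamma \le b^k$, where
$b>1$. Then $\Gamma$ has a primitive sublattice $\Gamma'$ of corank at most
$k$ such that, with $\kappa = c \, b \, (\log m)^{3/2}$, \\
(i) for each $y \in \R\Gamma'$ there exists $Q \in \Gamma'$ with
$|y-Q| \le \kappa$, \\
(ii) $\R\Gamma'$ is spanned by the $Q \in \Gamma'$ with $|Q| \le 3\kappa$.
\end{Lemma}
\begin{Proof}
We choose $\Gamma' \subset \Gamma$ to minimise
$b^{-\rank \Gamma'} \det \Gamma'$. It is primitive. Since
$\det \Gamma' \ge 1$, comparison with $\Gamma$ shows that its corank is at
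most $k$. Each primitive sublattice of the dual lattice $\Gamma'^*$ is dual
to a quotient $\Gamma'/\Gamma''$, and has determinant
$\det \Gamma''/\det \Gamma'$. By minimality, (\ref{revmink}) therefore
applies to $b\Gamma'^*$.

We now follow Banaszczyk \cite{Ban}. Put $s = c_1 b \log m$ and
$$ G(y) = \sum_{z \in y + \Gamma'} \exp(-\pi |z|_2^2/s^2) $$
for $y \in \R\Gamma'$. By Poisson summation and~(\ref{revmink}), any two
values of $G$ have ratio at most $3$. Choose $z \in y+\Gamma'$ at random,
with probability proportional to its term in $G(y)$. Its $i$th co-ordinate is
$z_i = \langle z,u \rangle$ for some $u \in \R\Gamma'$ with $|u|_2 \le 1$. On
completing the square, the mean of $\exp(\pm 2\pi \lambda z_i/s)$ is
$$ \exp(\pi \lambda^2 |u|_2^2) \, G(y \mp \lambda s u)/G(y)
   \le 3 \exp(\pi\lambda^2). $$
So $|z| \ge \lambda s$ with probability at most $6m \exp(-\pi \lambda^2)$.
Taking $\lambda^2 = \log(6m)$ proves (i).

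If the vectors in (ii) span a proper subspace $W$, then there exists
$y \in \R\Gamma'$ whose norm and distance from $W$ are both $2\kappa$.
Applying (i) to $y$ gives a contradiction.
\end{Proof}

\subsection{Restriction to a sparse subspace}

By Green's hyperplane restriction theorem \cite{Green}, a space of quadrics
of small codimension restricts onto all the quadrics on a general linear
subspace of suitable dimension. We need a version in which the subspace has
sparse equations. Put $t = \lfloor n/3 \rfloor$, and let $z$ be the last
$n-t$ variables.

\begin{Lemma}
\label{sparse}
Let $n$ be sufficiently large in terms of $d$, and let $W \subset \F_2^m$ have
codimension at most $n^2/400$. Then after renumbering the variables, there is
a $t \times (n-t)$ matrix $A$, with entries $0$ and $1$ and with row and
column sums at most $100 \log n$, such that $Q \mapsto Q(Az,z)$ maps $W$ onto
the space of $d$-tuples of quadrics in $z$ over $\F_2$.
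\end{Lemma}
\begin{Proof}
A linear functional on $\F_2^m$ is given by its values on monomials, and so by
$d$ symmetric $n \times n$ matrices. We list their $dn$ rows in a fixed
order. Let $J$ be the annihilator of $W$. Let $J_\nu \subset \F_2^n$ consist
of the $\nu$th rows of those elements of $J$ whose earlier rows are zero.
Then $\sum_\nu \dim J_\nu = \dim J \le n^2/400$. We call $\nu$ \emph{heavy} if
$\dim J_\nu > n/20$. There are at most $t_0 = \lfloor n/20 \rfloor$ heavy
$\nu$. We renumber the variables so that each refers to one of the first
$t_0$ rows of its matrix.

Let the first $t_0$ rows of $A$ be zero, and let its other entries be
independently $1$ with probability $\eps = 30 (\log n)/n$. If $S$ is a row or
column sum then $e^S$ has mean at most $n^{30(e-1)}$. So the bounds on these
sums hold with probability $1-o(1)$.

Let $Z = \{(Az,z)\} \subset \F_2^n$. If the restriction map is not onto, then
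some non-zero $w \in J$ factors through it, and so all rows of $w$ belong to
$Z$. In each matrix of $w$ the first $t_0$ columns are then zero, and by
symmetry so are the first $t_0$ rows. The first non-zero row of $w$ therefore
lies in $J_\nu \cap Z$ for some $\nu$ that is not heavy.

Fix such a $\nu$, and a vector $z \in \F_2^{n-t}$ with $k \ge 1$ non-zero
entries. The set of $u$ with $(u,z) \in J_\nu$ is empty or an affine space of
dimension at most $n/20$. On it, some set of at most $n/20$ co-ordinates
determines the rest (cf.\ \cite{Odl}). The co-ordinates of $Az$ are
independent. Apart from the first $t_0$, each takes a given value with
probability at most
$$ \tfrac12 \big(1 + (1-2\eps)^k\big)
   \le \exp\big(-\tfrac12 \min(\eps k,1)\big). $$
Since $t - n/10 \ge n/5$, the probability that $(Az,z) \in J_\nu$ is at most
$\max(n^{-3k},e^{-n/10})$. It is zero for all but $2^{n/20}$ vectors $z$. So
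$J_\nu \cap Z \neq 0$ with probability at most
$$ \sum_{k \ge 1} n^{k} n^{-3k} + 2^{n/20} e^{-n/10} = O(n^{-2}). $$
Summing over the $dn$ values of $\nu$ completes the proof.
\end{Proof}

\subsection{The reduction step}
\label{step}

We combine the last two lemmas with a substitution modelled on expansion in
base $q$. The same bidiagonal matrix is used in lattice cryptography
\cite{MP}.

\medskip

\begin{Proof}[Proof of Proposition~\ref{shrink}]
For bounded $n$ we may take $g=1$, so we assume that $n$ is large. Put
$a = 1+100 \log n$, and let $q$ be the power of $2$ with
$64a^4 \le q < 128a^4$. We first describe a single step.

Suppose that $\Lambda(I^\perp) \le Y$, and let $\Gamma = I \cap \Z^m$. By
Hadamard's inequality
$$ \det \Gamma = \det (I^\perp \cap \Z^m) \le (\sqrt{m} \, Y)^{2dn}. $$
We apply Lemma~\ref{cover} with $k = n^2/800$ and
$b = (\sqrt{m}\,Y)^{1600d/n}$. This gives $\Gamma'$, with
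\begin{equation}
\label{kappa}
 \kappa \le c \, (\log n)^{3/2} Y^{c/n}.
\end{equation}
The lattice $\Gamma'$ is primitive in $\Z^m$, of corank at most
$2dn + k \le n^2/400$. We apply Lemma~\ref{sparse} to its reduction modulo
$2$, and so obtain $A$.

Write the variables as $x=(u,z)$ with $z = (z_1,z_2,z_3)$, where $u$, $z_1$,
$z_2$ are blocks of length $t$, and $z_3$ has length at most $2$. We define
the substitution $x = gy$, where $y=(y_0,y_1,y_2,y_3)$, by
\begin{equation}
\label{subst}
 u - Az = q y_0, \quad z_1 = q y_1 - y_0, \quad z_2 = q y_2 - y_1, \quad
 z_3 = y_3.
\end{equation}
Then
\begin{equation}
\label{tele}
 u = Az - q z_1 - q^2 z_2 + q^3 y_2.
\end{equation}
The columns of $g$ have absolute sums at most $2aq$, and so
$|Q \circ g| \le 8a^2q^2 |Q|$ for all $Q$. The matrix $q^3g^{-1}$ is
integral, and its rows have absolute sums at most $aq^3$. If $\ell$ is a
functional vanishing on $I$ then $Q \mapsto \ell(Q \circ q^3g^{-1})$ vanishes
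on $I \circ g$. Therefore
\begin{equation}
\label{perp}
 \Lambda((I \circ g)^\perp) \le (aq^3)^2 Y \le q^7 Y.
\end{equation}

Let $\phi(Q)$ be $Q(Az - qz_1 - q^2z_2,z)$ reduced modulo $q^3$. The
restriction of $\phi$ to $\Gamma'$ is surjective modulo $2$, and hence
surjective. So given $Q \in \Gamma$ with $|Q| \le \Lambda(I)$, there exists
$Q' \in \Gamma'$ with $\phi(Q+Q')=0$. We may change $Q'$ by any element of
$q^3\Gamma'$. By Lemma~\ref{cover}(i) we may thus assume
$|Q'| \le q^3 \kappa$. It follows from~(\ref{tele}) that
$q^{-3} (Q+Q') \circ g$ has integer coefficients. Its norm is at most
$$ 8a^2q^{-1} \Lambda(I) + 8a^2q^2 \kappa. $$
These vectors span $I \circ g$ modulo the span of $\Gamma' \circ g$. Using
Lemma~\ref{cover}(ii) for the latter, and $8a^2 \le q^{1/2}$, we obtain
\begin{equation}
\label{contract}
 \Lambda(I \circ g) \le q^{-1/2} \Lambda(I) + 24 a^2q^2 \kappa.
\end{equation}

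We perform this step $T = \lceil 2 \log X/\log q \rceil$ times, choosing
$\Gamma'$ and $A$ afresh each time. By~(\ref{perp}) we may take $Y = X^{15}$
throughout, since $q^{7(T-1)} \le X^{14}$. By~(\ref{kappa})
and~(\ref{contract}) the final value of $\Lambda$ is at most
$$ q^{-T/2} X + 48a^2q^2\kappa \le c \, (\log n)^{12} X^{c/n}. $$
The inverse of the composite substitution is proportional to an integer
matrix with absolute row sums at most $(aq^3)^T \le q^4X^8$.
\end{Proof}

\section{The lower bound}
\label{low}

We show that no co-ordinates are much better than the standard ones. The
method is that of Kempf and Ness \cite{KN}; see \cite{Bost} for its use in the
theory of heights. Let $B$ be as in Theorem~\ref{lower} and put
$r = n(n-3)/2$. We write $h(I_k)$ for the height of the Pl\"ucker point of
$I_k$, relative to the monomials in the $\theta_i$.

\begin{Lemma}
\label{kempf}
$h(I_0) \le n \log (2n^3B)$.
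\end{Lemma}
\begin{Proof}
Let $Q_1, \ldots, Q_r$ be a basis for $I$ with integer coefficients of size at
most $B$, in co-ordinates $x_1, \ldots, x_n$. Let $v$ be a place of $F$. We
consider the norms on $V \otimes F_v$ that are ultrametric if $v$ is finite,
and hermitian if $v$ is infinite. Each induces norms on symmetric and
exterior powers, and we put
$$ f_v(\|\cdot\|) = \log \| Q_1 \wedge \ldots \wedge Q_r \|
   - (n-3) \log \| x_1 \wedge \ldots \wedge x_n \|. $$
For infinite $v$ the convention is that an orthonormal basis $e_i$ gives
orthogonal monomials, with $\|e_i^2\|=1$ and $\|e_ie_k\| = 2^{-1/2}$ for
$i \neq k$. The function $f_v$ is unchanged by scaling the norm. It is also
$\GG$-invariant, since $\GG$ multiplies both wedge products by roots of
unity.

The norms form a complete CAT(0) space. Any two have a common orthogonal
basis, and the geodesic between them is given by interpolating the logarithms
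of the norms of the basis vectors; see \cite[Chapter II.10]{BH} and
\cite{Par}. In terms of these logarithms $f_v$ is a maximum of affine
functions, or half the logarithm of a sum of exponentials of affine
functions. So $f_v$ is continuous and convex. By the fixed point theorem
\cite[II.2.8]{BH}, the finite group $\GG$ has a fixed point in every
non-empty sublevel set of $f_v$.

Let $\|\cdot\|_x$ and $\|\cdot\|_\theta$ be the norms for which the $x_i$,
respectively the $\theta_i$, are orthonormal. We have shown that there is a
$\GG$-invariant norm $\|\cdot\|$ with
$f_v(\|\cdot\|) \le f_v(\|\cdot\|_x)$. By invariance under $M_2$ we may
scale it so that all $\|\theta_i\|=1$. If $v$ is infinite then the
eigenvectors of $M_1$ are orthogonal, and so $\|\cdot\| = \|\cdot\|_\theta$.
If $v$ is finite then the projections~(\ref{proj}) show that
$|n|_v \|\cdot\|_\theta \le \|\cdot\| \le \|\cdot\|_\theta$, and so
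$f_v(\|\cdot\|) \ge f_v(\|\cdot\|_\theta) + 2r \log |n|_v$. Summing over $v$
and using Hadamard's inequality,
$$ \sum_v n_v f_v(\|\cdot\|_\theta)
   \le \sum_v n_v f_v(\|\cdot\|_x) + 2r \log n \le r \log (n^3B). $$
The Pl\"ucker vector of $I$ is the tensor product of those of the $I_k$. So
by the product formula the left hand side is at least
$\sum_k h(I_k) - r \log 2$. Finally the $h(I_k)$ are non-negative, and the
action of $M_2$ shows that $h(I_k) = h(I_{k+2})$. Hence
$\frac{n}{2} h(I_0) \le r \log (2n^3B)$.
\end{Proof}

\begin{Lemma}
\label{tate}
If $n \ge 8$ then $h(j(E')) = O(h(I_0)+1)$, with an absolute implied
constant.
\end{Lemma}
\begin{Proof}
Let $x$ be a Weierstrass co-ordinate on $E'$. For $1 \le i \le 4$ the function
$\theta_i\theta_{-i}/\theta_0^2$ is a non-zero multiple of $x - x(iU)$. Let
$p_{ik}$ be the determinant of $\theta_i\theta_{-i}$ and
$\theta_k\theta_{-k}$ in the $2$-dimensional space of
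Lemma~\ref{threeterm}(i). Up to sign these are Pl\"ucker co-ordinates of
$I_0$. So the numbers
$$ s_i = \frac{x(iU)-x(U)}{x(3U)-x(U)} = \frac{p_{1i} \, p_{03}}{p_{13} \, p_{0i}}
   \qquad (i=2,4) $$
have height at most $2h(I_0)$. They are non-zero since $U$ has order at least
$8$. We put $(E',U)$ in Tate normal form
$$ y^2 + (1-\gamma)xy - \beta y = x^3 - \beta x^2, \qquad U=(0,0). $$
Then $x(2U) = \beta$, $x(3U) = \gamma$ and
$x(4U) = \beta(\beta-\gamma)/\gamma^2$. Hence $\gamma = s_2(s_2-1)/s_4$ and
$\beta = s_2\gamma$. So $j(E')$ is a fixed rational function of $s_2$ and
$s_4$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{lower}]
We must show that $h(j(E)) = O(n \log (nB))$. For $n \ge 8$ this follows from
the last two lemmas and~(\ref{isog}). Now let $4 \le n \le 7$. The spaces of
quadrics defining genus one normal curves of degree $n$ form a constructible
subset of a Grassmannian. On it the $j$-invariant is a constructible function
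defined over $\Q$, and so is given piecewise by finitely many rational
functions of the Pl\"ucker co-ordinates. Hence $h(j(E)) = O(\log (nB))$.
\end{Proof}

\section{Recovering small equations}
\label{rec}

\begin{Proof}[Proof of Theorem~\ref{upper}]
We take the co-ordinates of Proposition~\ref{overK}, and view $I$ as a
subspace of $\Q^m$ of codimension $2dn$. By part (ii) of that proposition
$\Lambda(I)$ is moderate. The space $I$ is the common kernel of the
functionals
$$ Q \mapsto \Tr_{F/\Q}(\omega \, Q(p)) \qquad (\omega \in \Omega, \ p \in \Psi), $$
and by part (i) these have moderate integer coefficients. So
$\Lambda(I^\perp)$ is moderate. We apply Proposition~\ref{shrink} with
$X = (2^nH)^c$. Since $X^{1/n} = 2^c H^{c/n}$, this gives the required bound
on the coefficients.

By Proposition~\ref{overK}(iii) and the last part of
Proposition~\ref{shrink}, the final co-ordinates are obtained from the
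$\theta_i$ by a matrix of moderate algebraic integers. The bound on $h(P)$
now follows from Lemma~\ref{thetaht}.
\end{Proof}

The proof is constructive, although we make no claim about the running time.
Starting from $\rho \in (R \otimes R)^\times$ it amounts to the following
4 steps, of which only the first uses the Black Box.

\medskip

\paragraph{Step 1}
We compute $C \subset \PP^{n-1}$ and its theta group, in any co-ordinates, as
in \cite[\S5]{I}.

\medskip

\paragraph{Step 2}
We lift the flex points as in Lemma~\ref{lift}, and compute the flex
lattice $L$.

\medskip

\paragraph{Step 3}
We reduce $L$ as in Lemma~\ref{hermite}, and take $x_1, \ldots, x_n$ as
co-ordinates.

\medskip

\paragraph{Step 4}
We find $\Gamma'$ and $A$ as in \S\ref{step}, and make the
substitution~(\ref{subst}). This is repeated $O(n + \log H)$ times.

\begin{Remark}
\label{last}
One would like the bound $cH^{c/n}$ in Theorem~\ref{upper}, so that the
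coefficients are bounded once $n \ge \log H$. Our logarithmic factor comes
from Lemmas~\ref{cover} and~\ref{sparse}, and we do not know whether it is
needed. Over $\Q$ we can at least remove it for most of the quadrics. Take as
co-ordinates $n$ independent forms $\Tr(\omega\theta_k)$ with
$\omega \in \Omega$. Then, as above, $Y = \Lambda(I^\perp)$ is small. By the
pigeonhole principle any $k$ monomials with $2^k > (2kY+1)^{2n}$ support a
non-zero element of $I$ with coefficients $0,\pm1$. So in these co-ordinates
all but $O(n \log (nH))$ of the $n(n-3)/2$ generators of $I$ may be taken to
have coefficients $0,\pm 1$.
\end{Remark}

\end{document}
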